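\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cd}{\cc^2}
\newcommand{\pd}{{\mathbb{P}^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\el}{\mathcal{L}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\m}{{\bf M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\rest}[1]{\vert_{#1}}
\DeclareMathOperator{\supp}{Supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\title{A short proof of the structure theorem for laminar currents on $\pd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dujardin's structure theorem for diffuse strongly
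approximable laminar currents on $\pd$: the restriction of such a current to an
embedded lamination is uniformly laminar, and its subordinate disks do not cross.
The argument is local, so the theorem also holds in open subsets of $\cd$.
\end{abstract}

\maketitle

\section{Introduction}

The invariant currents of a holomorphic dynamical system on a complex surface often
carry a geometric structure. For a hyperbolic polynomial automorphism of $\cd$ they are
foliation cycles, as in the work of D. Ruelle and D. Sullivan \cite{rs}. Without
hyperbolicity they are only {\sl laminar}, in the sense of E. Bedford, M. Lyubich and
J. Smillie \cite{bls}: they are averages of disks which do not cross, but which may be
arbitrarily small.

R. Dujardin singled out in \cite{lamin, isect} the class of {\sl strongly approximable}
laminar currents, which includes the Green currents of polynomial automorphisms and of
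birational maps of the plane. He showed in \cite{structure} that these currents have well
defined leaves and an invariant transverse measure. This fact underlies the ergodic theory
developed in \cite{birat}. The aim of this note is to give a short proof of it.

\medskip

Roughly speaking, $T$ is strongly approximable if it is a limit of normalized curves which,
up to a mass $O(r^2)$, consist of graphs over the squares of any grid of size $r$.
Precise definitions are in \S\ref{sec_prel}.

\begin{thm}\label{thm_main}
Let $X$ be either $\pd$ or an open subset of $\cd$, and let $T$ be a diffuse strongly
approximable laminar current on $X$.
\begin{enumerate}
\item For every lamination by Riemann surfaces $\el$ embedded in an open set
$\om\subset X$, the current $T\rest{\el}$ is uniformly laminar in $\om$.
\item The intersection of two disks subordinate to $T$ is open (possibly empty) in each
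of them.
\end{enumerate}
\end{thm}

For $X=\pd$ this is \cite[Theorem 1.1]{structure}. For $X\subset\cd$, the second item is
\cite[Theorem 4.1]{structure}, and the first was left as a question in
\cite[Remark 2.6]{structure}.

The only earlier proof we know of is the original one; the extension to woven currents
sketched by J. Diller, R. Dujardin and V. Guedj \cite[\S 1]{ddg} follows the same plan.
For the first item, it slices $T$ by the fibers of a projection, defines a defect function,
finds paths of small total defect, and continues uniformly laminar currents along them.
For the second, it uses a mass estimate in cubes, the H\"older continuity of holonomy,
Lelong's area bound and a well chosen translate of the subdivision.
None of these steps occurs here, and we do not need the comparison of laminar
representations \cite[Proposition 2.4]{structure}. In a flow box we encode $T\rest{\el}$ by
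a measure, and observe that above each square it is a product measure, up to errors of
total mass $O(r^2)$. The first item follows by an integration by parts, and the second by
Fubini's theorem on pairs of plaques.

Several ingredients are borrowed. Playing an error $O(r^2)$ against a partition of unity
with derivatives $O(1/r)$ is the device of \cite[Theorem 5.7]{structure}. There it is
applied once the structure theorem is known; our point is that it can prove that theorem.
The idea that each crossing costs a mass of order $r^2$ comes from \cite[\S 4]{structure}.
Limits of good components are taken as in \cite{lamin, ddg}. The tangent field of a
laminar current appears in \cite[\S 6]{bls}, and is applied to dominated currents in
\cite[\S 1]{approx}. Lemma \ref{lem_tang} is known (see \cite[Lemma 6.4]{bls} and
\cite{eg}), and the slope estimate by which we reprove it is standard (see \cite{fww}).

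\medskip

Section \ref{sec_prel} contains the definitions, and shows that restricting to a lamination
amounts to multiplying by an indicator function. The two items of the theorem are proved
in \S\ref{sec_cont} and \S\ref{sec_isect} respectively.

\section{Preliminaries on laminar currents}\label{sec_prel}

The definitions are those of \cite{structure}. Currents are positive and of bidegree
$(1,1)$, $\norm{T}$ is the trace measure of $T$, and $\m$ stands for total mass. A
{\sl smooth curve} is a one dimensional complex submanifold, which need not be closed or
connected. Two smooth curves {\sl cross} at $x$ if $x$ is an isolated point of their
intersection. By the identity principle, they cross nowhere if and only if their intersection
is open in both; they are then called {\sl compatible}.

Given a linear projection $\pi$, we use affine coordinates $(z,w)$ in which $\pi=z$. A
{\sl flow box over} $\pi$ is given by a round disk $\Delta\subset \cc$ and a compact family $K$
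of holomorphic functions on a neighborhood of $\overline\Delta$, whose graphs are pairwise
disjoint and contained in $X$. Its {\sl plaques} are the graphs $\Gamma_f$ over $\Delta$,
for $f\in K$. We identify their union with $\Delta\times K$ by the homeomorphism
$(z,f)\mapsto (z,f(z))$.

An {\sl embedded lamination} $\el$ in $\om$ is a closed subset of $\om$ partitioned into
leaves, which in suitable holomorphic charts form bounded families of disjoint graphs.
By the theorems of Montel and Hurwitz, the graphs passing near a point $x\in \el$ are $C^1$
close to the one through $x$. So if the fiber of $\pi$ at $x$ is transverse to the leaf, $\el$
coincides near $x$ with a flow box over $\pi$, which can be taken as small as we wish.

\begin{defi}
A current is uniformly laminar if, near each point of its support, it equals
$\int_K[\Gamma_f]\,d\lambda(f)$ for some flow box and some finite positive measure $\lambda$
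on $K$.

A current $T$ is laminar if it is the limit of an increasing sequence $(T^i)$, where $T^i$ is
uniformly laminar in an open set $\om^i$ with $\norm{T}(\partial\om^i)=0$, and is extended by
zero.

A disk is subordinate to $T$ if it lies in a leaf of the support of a nonzero
uniformly laminar current $S\leq T$, defined in some open set.
\end{defi}

By the preceding remark, the flow box in this definition can be taken over any projection
transverse to the leaf. A closed current $T$ is {\sl diffuse} if it gives no mass to analytic
curves. We only use that $T\geq c[D]$ is then impossible for a disk $D$ and
$c>0$.\footnote{On $\pd$ it suffices that $T$ gives no mass to algebraic curves. Indeed by
Siu's theorem \cite{siu}, the points where the Lelong number of $T$ is at least $c$ form a
proper analytic subset, and this subset would contain $D$.}

Let $S=\int [D_a]\,d\mu(a)$ be an integral of smooth curves, and $\el$ an embedded lamination
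or a flow box. Denote by $D_a^\el$ the set of points at which $D_a$ has the same germ as a
plaque, and put
$$S\rest{\el}=\int[D_a^\el]\,d\mu(a).$$
By the identity principle, this means keeping the components of $D_a\cap\om$ which lie in
leaves. A laminar current $T$ can equivalently be described as an integral of compatible
disks \cite[\S 6]{bls}, and $T\rest{\el}$ is defined by means of such a representation.
Proposition \ref{prop_rest} below shows that the choice does not matter.

\medskip

We turn to strong approximation. Let $C_n$ be algebraic curves of degree $d_n$ if $X=\pd$, or
analytic curves of area $d_n$ in a neighborhood of $\overline X$ if $X\subset\cd$. Let $Q$ be
an open square in the base of a projection $\pi$. A connected component of
$C_n\cap\pi^{-1}(Q)$ is {\sl good} if it is the graph of a holomorphic function
$g\in\mathcal{O}(Q)$ and its area is at most a fixed constant. We write $T_{Q,n}$ for
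$d_n^{-1}$ times the current of integration over the good components. As in
\cite{structure}, the area bound is there to make these functions $g$ a normal family, the
limit $\infty$ being allowed.\footnote{Its value is immaterial. In $\cd$ any bound controls
$\int_Q\abs{g'}^2$. In $\pd$, a subdivision gives $O(d_n/\e)$ components of area larger than
$\e$, so discarding them only changes the constant in (\ref{eq_sa}). Over a bounded part of the
base and for small $\e$, each remaining function omits half the area of the Riemann sphere, and
Montel's theorem applies.}

\begin{defi}
A linear projection $\pi$ is admissible for $(C_n)$ if there is a constant $C$ such that, for
every $n$ and every subdivision $\qq$ of the base into squares of size $r$,
\begin{equation}\label{eq_sa}
\int_X\Big(d_n^{-1}[C_n]-\sum_{Q\in\qq}T_{Q,n}\Big)\wedge\pi^*\omega\leq Cr^2,
\end{equation}
where $\omega$ is the K\"ahler form of the base.

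A laminar current $T$ is strongly approximable if $T=\lim d_n^{-1}[C_n]$ for a sequence
$(C_n)$ such that a generic projection is admissible (when $X=\pd$), or two projections with
distinct directions are admissible (when $X\subset\cd$).
\end{defi}

In both cases, given a point of $X$ and a tangent line there, the fiber of some admissible
projection is transverse to this line. So we can always work in flow boxes over admissible
projections.

\medskip

The next two statements do not involve the curves $C_n$.

\begin{lem}\label{lem_tang}
Let $\el$ be a flow box and $D$ a smooth curve. The points of $D\setminus D^\el$ at which $D$
is tangent to a plaque form a countable set.
\end{lem}

\begin{proof}
We show that each point $(z_0,w_0)$ of this set is isolated in it. Near this point $D$ is a
graph $w=g(z)$. If $\Gamma_{f_0}$ is the plaque through the point, then $h=g-f_0$ has an
isolated zero at $z_0$. Suppose that this graph is tangent to $\Gamma_f$ above some
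$z\neq z_0$ close to $z_0$. Then $u=f-f_0$ satisfies $u(z)=h(z)\neq0$ and $u'(z)=h'(z)$.
Since plaques are disjoint, $u$ has no zero. Hence $\log(M/\abs{u})$ is a positive harmonic
function on $\Delta$, for a constant $M$ depending only on $\el$. Harnack's inequality bounds
its gradient at $z$, and gives
$$\abs{\frac{h'(z)}{h(z)}}\leq\frac{2}{\mathrm{dist}(z,\partial\Delta)}\,
\log\frac{M}{\abs{h(z)}}.$$
As $z\to z_0$, the left side is of order $1/\abs{z-z_0}$ and the right side of order
$\log(1/\abs{z-z_0})$. So there is no such $z$ in a small neighborhood of $z_0$.
\end{proof}

\begin{prop}\label{prop_rest}
Let $T$ be a laminar current and $\el$ a flow box. There is a Borel set $E\subset\el$ with the
following property: if $S$ is an integral of smooth curves in an open set, and $S\leq T$ there,
then $S\rest{\el}=\one_E\,S$.
\end{prop}

\begin{proof}
In the affine chart of $\el$, write $T=\tau\norm{T}$ and $T^i=\tau^i\norm{T}$, where $\tau$ and
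$\tau^i$ are Borel fields of nonnegative Hermitian $2\times2$ matrices. Almost everywhere
$\tau^i$ increases to $\tau$, and $\det\tau^i=0$ because $T^i$ is tangent to a lamination.
Hence $\det\tau=0$ almost everywhere. So there is a Borel $(1,0)$ form $\eta$ of norm $1$ with
$T\wedge i\eta\wedge\overline\eta=0$. Let $E$ be the set of points of $\el$ at which
$\ker\eta$ is the tangent line of the plaque.

If $S=\int[D_a]\,d\mu(a)\leq T$, then $S\wedge i\eta\wedge\overline\eta=0$. Thus for almost
every $a$, the tangent line of $D_a$ is $\ker\eta$ at almost every point of $D_a$. For such $a$,
up to sets of zero area, $D_a\cap E$ is the set where $D_a$ is tangent to a plaque, and by
Lemma \ref{lem_tang} this set is $D_a^\el$.
\end{proof}

\section{Residual measures and analytic continuation}\label{sec_cont}

This section establishes the first item of Theorem \ref{thm_main}. That assertion is local, so
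it is enough to prove the following, where $T$ need not be diffuse.

\begin{thm}\label{thm_cont}
Let $T$ be a strongly approximable laminar current on $X$, and $\el\simeq\Delta\times K$ a flow
box over an admissible projection. Then $T\rest{\el}=\int_K[\Gamma_f]\,d\mu(f)$ for a finite
positive measure $\mu$ on $K$.
\end{thm}

Let $\kappa=\frac i2dz\wedge d\overline z$, let $\leb$ be Lebesgue measure in the $z$ plane, and
consider the finite positive measure
$$m=T\rest{\el}\wedge\kappa\quad\text{ on }\Delta\times K.$$
We want to show that $m=\leb\otimes\mu$.

Let $\qq_r$ be the finite family of open squares of size $r$ contained in $\Delta$, with sides
parallel to the axes and centers in $\frac r2\mathbb{Z}[i]$. These squares overlap. They belong
to four subdivisions, and cover any given compact subset of $\Delta$ when $r$ is small.
The estimate (\ref{eq_sa}) will be used only through the next proposition.

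\begin{prop}\label{prop_res}
Fix $r>0$. From any subsequence of $(C_n)$ one can extract a further subsequence, and find
positive measures $\mu_Q$ on $K$, for $Q\in\qq_r$, such that:
\begin{itemize}
\item[\sl i.] the residual measures $e_Q=(m-\leb\otimes\mu_Q)\rest{Q\times K}$ are positive, and
$$\sum_{Q\in\qq_r}\m(e_Q)\leq Cr^2,$$
with $C$ independent of $r$ and of the subsequences;
\item[\sl ii.] if $f\in\supp\mu_Q$, then along the extracted subsequence $f\rest{Q}$ is a locally
uniform limit of functions $g_n$ whose graphs are good components of $C_n$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\nu_{Q,n}$ be the measure on $\mathcal{O}(Q)\cup\{\infty\}$ giving mass $1/d_n$ to each good
component of $C_n$ over $Q$. By normality these measures live on a fixed compact metrizable set.
Their masses are bounded in $n$, since $C_n$ has degree or area $d_n$. Extract so that
$\nu_{Q,n}\to\nu_Q$ for all $Q\in\qq_r$.

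With the convention $[\Gamma_\infty]=0$, the current $[\Gamma_g]$ on $Q\times\cc$ depends
continuously on $g$. So $T_{Q,n}$ converges to $T_Q=\int[\Gamma_g]\,d\nu_Q(g)$, and $T_Q\leq T$ in
the open set $U_Q=X\cap\pi^{-1}(Q)$. Above $\Delta$, the form $\kappa$ is bounded by a multiple of
$\pi^*\omega$. Apply (\ref{eq_sa}) to the four subdivisions. As the mass of an open set is lower
semicontinuous under weak limits, we obtain, with a new constant $C$,
\begin{equation}\label{eq_limit}
\sum_{Q\in\qq_r}\int_{U_Q}(T-T_Q)\wedge\kappa\leq Cr^2.
\end{equation}

The map $f\mapsto f\rest{Q}$ embeds $K$ in $\mathcal{O}(Q)$; let $\mu_Q$ be the restriction of
$\nu_Q$ to $K$. A graph over $Q$ which shares a germ with a plaque is contained in that plaque, so
$T_Q\rest{\el}\wedge\kappa=\leb\otimes\mu_Q$ on $Q\times K$. Proposition \ref{prop_rest}, applied
to $T$ and to $T_Q$, now gives
$$e_Q=\one_E\,(T-T_Q)\wedge\kappa\quad\text{ in }U_Q,$$
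and {\sl i.} follows from (\ref{eq_limit}). For {\sl ii.}, note that
$\supp\mu_Q\subset\supp\nu_Q$, and that every neighborhood of a point of $\supp\nu_Q$ has positive
$\nu_{Q,n}$ measure for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cont}]
Fix a smooth function $\theta$, compactly supported in the open unit square centered at $0$, whose
translates by $\frac12\mathbb{Z}[i]$ add up to $1$. For $Q\in\qq_r$ with center $z_Q$, let
$\theta_Q(z)=\theta((z-z_Q)/r)$.

Let $A\subset K$ be a Borel set and $\phi(z)$ a test function on $\Delta$. For small $r$ we have
$\phi=\sum_{Q\in\qq_r}\theta_Q\phi$. Since $\theta_Q\phi$ has compact support in $Q$, its gradient
has integral zero on $Q\times A$ with respect to $\leb\otimes\mu_Q$. Therefore
$$\int_{\Delta\times A}\nabla\phi\;dm
=\sum_{Q\in\qq_r}\int_{Q\times A}\nabla(\theta_Q\phi)\;de_Q
=O\Big(\frac1r\Big)\sum_{Q\in\qq_r}\m(e_Q)=O(r).$$
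The left side does not depend on $r$, so it vanishes. In other words, the projection of
$m\rest{\Delta\times A}$ to $\Delta$ has zero gradient as a distribution. It is therefore equal to
$\mu(A)\,\leb$, where $\mu(A)=m(\Delta\times A)/\leb(\Delta)$. This formula defines a measure $\mu$
on $K$, and $m=\leb\otimes\mu$.

Finally, let $\psi$ be a test $(1,1)$ form. Along the plaques $\psi=h\kappa$, for a bounded
continuous function $h$ on $\Delta\times K$. Since $T\rest{\el}$ is an integral of open pieces of
plaques,
\[\langle T\rest{\el},\psi\rangle=\int h\,dm=\int_K\Big(\int_{\Gamma_f}\psi\Big)d\mu(f).\qedhere\]
\end{proof}

\begin{rmk}\normalfont
This proof is unchanged if $Cr^2$ is replaced by $o(r)$ in (\ref{eq_sa}). Compare
\cite[Remark 3.14]{structure}, where $O(r^{1+\e})$ is allowed.
\end{rmk}

\section{Non self intersection}\label{sec_isect}

It remains to prove the second item of Theorem \ref{thm_main}, which reads as follows.

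\begin{thm}\label{thm_isect}
Two disks subordinate to a diffuse strongly approximable laminar current $T$ on $X$ never cross.
\end{thm}

In the setting of Proposition \ref{prop_res}, say that a square $Q\in\qq_r$ is {\sl missing} for
$f\in K$ if $f\notin\supp\mu_Q$, and let $N(f)$ be the number of such squares. We will see that
every crossing lies above a missing square. But a plaque has boundedly many of these on average,
and this leaves too little room for a diffuse family of plaques to cross it.

\begin{lem}\label{lem_missing}
If $S=\int_K[\Gamma_f]\,d\lambda(f)\leq T$, then $\int_K N\,d\lambda\leq C$, where $C$ is the
constant of Proposition \ref{prop_res}.
\end{lem}

\begin{proof}
By Proposition \ref{prop_rest}, $S=\one_ES\leq\one_ET=T\rest{\el}$, so $\leb\otimes\lambda\leq m$.
On $Q\times(K\setminus\supp\mu_Q)$ we have $m=e_Q$. Hence
$r^2\lambda(K\setminus\supp\mu_Q)\leq\m(e_Q)$, and we sum over $Q$.
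\end{proof}

We also use that crossings persist under small perturbations of both curves. Indeed the crossings
of a graph $w=f(z)$ with a parametrized curve $(z(t),w(t))$ are the isolated zeros of
$w(t)-f(z(t))$, to which Hurwitz's theorem applies.

\begin{proof}[Proof of Theorem \ref{thm_isect}]
Suppose that two subordinate disks $D_1$ and $D_2$ cross at $x$. For $j=1,2$, there are a flow box
$\el_j\simeq\Delta_j\times K_j$ over an admissible projection $\pi_j$, and a finite measure
$\lambda_j$ on $K_j$, such that $\int[\Gamma_f]\,d\lambda_j(f)\leq T$ and $D_j$ agrees near $x$ with
the plaque of some $f_j\in\supp\lambda_j$. Fix a closed ball $F$ centered at $x$, with
$\pi_j(F)\subset\Delta_j$ for both $j$. Replace $K_j$ by a small compact neighborhood of $f_j$ in
$K_j$. Then $\lambda_j(K_j)>0$, and every plaque of $\el_1$ crosses every plaque of $\el_2$ at some
point of $F$.

Since $T$ is diffuse, $\lambda_j$ has no atom, so subsets of small diameter of the compact set
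$K_j$ have uniformly small measure. The map $F\cap\el_j\to K_j$ sending a point to its plaque is
uniformly continuous, and the part of a plaque above a square of size $r$ has diameter $O(r)$.
So there is a function $\e(r)$, tending to $0$ with $r$, such that:

\smallskip
\begin{itemize}
\item[$(*)$] the part of a plaque of either box above a square of size $r$ is met, within $F$, by a
set of plaques of the other box of measure at most $\e(r)$.
\end{itemize}
\smallskip

Take $r$ so small that the squares of size $r$ attached to $\el_j$ cover $\pi_j(F)$. Apply
Proposition \ref{prop_res} to $\el_1$ and then to $\el_2$, so that {\sl ii.} holds for both boxes
along one subsequence. Let $W_j$ be the set of pairs $(g_1,g_2)\in K_1\times K_2$ whose plaques meet
at a point $y\in F$ such that $\pi_j(y)$ belongs to a square missing for $g_j$. It is
$\sigma$-compact, hence Borel.

We claim that $W_1\cup W_2=K_1\times K_2$. Otherwise, take a pair $(g_1,g_2)$ outside this union and
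a point $y\in F$ where its plaques cross. Each $\pi_j(y)$ lies in a square which is not missing for
$g_j$. By {\sl ii.}, both plaques are limits near $y$ of good components of the curves $C_n$. Thus
two good components of the same $C_n$ cross, for large $n$. This is impossible: good components are
open subsets of $C_n$, so their intersection is open in both.

On the other hand, for fixed $g_1$, property $(*)$ shows that the set of $g_2$ with
$(g_1,g_2)\in W_1$ has measure at most $N(g_1)\,\e(r)$. By Fubini's theorem and Lemma
\ref{lem_missing}, $(\lambda_1\otimes\lambda_2)(W_1)=O(\e(r))$. The same holds for $W_2$, so
$$0<\lambda_1(K_1)\,\lambda_2(K_2)=O(\e(r)).$$
Letting $r\to0$ gives a contradiction.
\end{proof}

\begin{thebibliography}{FWW}

\bibitem[BLS]{bls} E. Bedford, M. Lyubich, J. Smillie.
{\it Polynomial diffeomorphisms of $\cd$. IV. The measure of maximal entropy and laminar currents.}
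Invent. Math. 112 (1993), 77--125.

\bibitem[DDG]{ddg} J. Diller, R. Dujardin, V. Guedj.
{\it Dynamics of meromorphic maps with small topological degree III: geometric currents and ergodic
theory.} Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 235--278.

\bibitem[Du1]{lamin} R. Dujardin. {\it Laminar currents in $\pd$.}
Math. Ann. 325 (2003), 745--765.

\bibitem[Du2]{isect} R. Dujardin. {\it Sur l'intersection des courants laminaires.}
Publ. Mat. 48 (2004), 107--125.

\bibitem[Du3]{structure} R. Dujardin. {\it Structure properties of laminar currents on $\pd$.}
J. Geom. Anal. 15 (2005), 25--47; arXiv:math/0403292.

\bibitem[Du4]{birat} R. Dujardin. {\it Laminar currents and birational dynamics.}
Duke Math. J. 131 (2006), 219--247.

\bibitem[Du5]{approx} R. Dujardin. {\it Approximation des fonctions lisses sur certaines
laminations.} arXiv:math/0502229.

\bibitem[EG]{eg} A. Eremenko, A. Gabrielov. {\it Tangencies between holomorphic maps and holomorphic
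laminations.} arXiv:0804.3326.

\bibitem[FWW]{fww} J. E. Forn\ae ss, Y. Wang, E. F. Wold. {\it Laminated currents.}
arXiv:math/0703244.

\bibitem[RS]{rs} D. Ruelle, D. Sullivan. {\it Currents, flows and diffeomorphisms.}
Topology 14 (1975), 319--327.

\bibitem[Siu]{siu} Y.-T. Siu. {\it Analyticity of sets associated to Lelong numbers and the extension
of closed positive currents.} Invent. Math. 27 (1974), 53--156.

\end{thebibliography}

\end{document}
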